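\documentclass[11pt,reqno]{amsproc}
\title[]{A Short Proof of Global Regularity for Nernst-Planck-Navier-Stokes Systems with Mixed Boundary Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{times}
\usepackage{hyperref}

\newcommand{\pa}{\partial}
\newcommand{\fr}{\frac}
\newcommand{\na}{\nabla}
\newcommand{\D}{\Delta}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\renewcommand{\div}{\operatorname{div}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{defi}{Definition}


\begin{document}
\begin{abstract}
We give a short proof of Lee's global regularity theorem for the electrodiffusion of two oppositely charged ionic species in a three dimensional bounded domain. One species obeys a selective (Dirichlet) boundary condition, the other a blocking (no-flux) condition, and the electric potential a Robin condition. Strong solutions with large data exist for all time if the fluid obeys the Stokes equations, and for as long as the velocity stays regular if it obeys the Navier-Stokes equations. The proof consists of two energy estimates, one for the concentrations and one for their fluxes and the velocity. It needs neither an entropy estimate nor a preliminary bound on the mass of the selective species. It also gives more than was known: for Stokes flow, the $H^1$ norm of the solution is bounded uniformly in time.
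\end{abstract}

\maketitle

\section{Introduction}
Let $\Omega\subset\mathbb{R}^3$ be a smooth, bounded, connected domain, filled with a fluid that carries two ionic species of valences $z_1>0>z_2$. The concentrations $c_1,c_2\ge 0$ obey the \textit{Nernst-Planck} equations
\be
\pa_t c_i+u\cdot\na c_i=D_i\div J_i,\qquad J_i=\na c_i+z_ic_i\na\Phi,\qquad i=1,2.\label{np}
\ee
We call $J_i$ the flux of the $i$-th species. The potential $\Phi$ is obtained from the charge density $\rho$ by solving
\be
-\epsilon\D\Phi=\rho=z_1c_1+z_2c_2,\label{pois}
\ee
and the velocity $u$ and pressure $p$ satisfy
\be
\pa_t u+\theta\, u\cdot\na u-\nu\D u+\na p=-K\rho\na\Phi,\qquad \div u=0.\label{fluid}
\ee
The choice $\theta=1$ gives the \textit{Nernst-Planck-Navier-Stokes} (NPNS) system, and $\theta=0$ gives the \textit{Nernst-Planck-Stokes} (NPS) system. The diffusivities $D_i$, the permittivity $\epsilon$, the viscosity $\nu$ and the coupling constant $K$ are arbitrary positive numbers.

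The boundary is a membrane that lets cations through and stops anions. With $n$ the outer unit normal, this is expressed by a \textit{selective} condition for $c_1$ and a \textit{blocking} condition for $c_2$,
\be
{c_1}_{|\pa\Omega}=\gamma_1,\qquad (J_2\cdot n)_{|\pa\Omega}=0,\label{mixed}
\ee
where $\gamma_1>0$ is constant. The remaining boundary conditions are
\be
u_{|\pa\Omega}=0,\qquad (\pa_n\Phi+\tau\Phi)_{|\pa\Omega}=\xi,\label{robin}
\ee
where $\tau>0$ is constant and $\xi$ is a smooth, time independent function on $\pa\Omega$.

In two dimensions, global strong solutions of NPNS were constructed by Bothe, Fischer and Saal \cite{bothe} for blocking conditions with a Robin condition on $\Phi$, and by Constantin and Ignatova \cite{ci} for blocking and selective conditions with a Dirichlet condition on $\Phi$. In three dimensions, global weak solutions for blocking conditions are obtained in \cite{fischer}; see also the recent work \cite{cp} on an anisotropic NPS system with rough boundary data. When both concentrations and the potential obey Dirichlet conditions, three dimensional global regularity is due to Constantin, Ignatova and Lee \cite{cil}. The mixed problem (\ref{np})-(\ref{robin}) was solved by Lee \cite[Theorem 4]{lee}, who proved that strong solutions of NPS are global, and that strong solutions of NPNS persist as long as $\int\|\na u\|_{L^2}^4\,dt$ is finite. We know of no other proof of this theorem.

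The difficulty of the mixed problem lies in the boundary integral
\be
\int_{\pa\Omega}c_2^2\,\pa_n\Phi\,dS=\int_{\pa\Omega}c_2^2\,(\xi-\tau\Phi)\,dS,\label{bad}
\ee
a cubic source term in the $L^2$ balance of the concentrations. In \cite{lee} it is estimated through $\|\Phi\|_{L^\infty}$, and this takes two preparatory steps. First the mass of $c_1$, which is not conserved, is bounded by means of a two parameter family of test functions and Sard's theorem. Then an entropy estimate gives $\rho\in L^2_tL^2_x$. The resulting $L^2$ bound grows like $\exp(CT^3)$. It is followed by $L^4$ bounds, an $H^1$ bound for $c_1$, and finally an $H^1$ bound for $c_2e^{z_2\Phi}$, which for NPS is a fourfold exponential of $CT^3$.

We prove Lee's theorem (Theorem \ref{main} below) without the two preparatory steps, the $L^4$ bounds, or the change of variables. Three observations make this possible.
\begin{enumerate}
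\item To bound (\ref{bad}) from above we only need to bound $\Phi$ from \textit{below}. By the maximum principle, this involves only the negative part of $\rho$, and that part is dominated by the species whose mass is conserved.
\item The $L^2$ balance dissipates $\|\rho\|_{L^3}^3$ as well as $\|\na c_i\|_{L^2}^2$. If this term is kept, then (\ref{bad}) is bounded by a power less than one of the total dissipation. So the $L^2$ estimate closes by itself, uniformly in time.
\item For both species, $\pa_tc_i\,(J_i\cdot n)=0$ on $\pa\Omega$. Hence the evolution of $\|J_i\|_{L^2}^2$ contains no boundary term, and one computation takes both species from $L^2$ to $H^1$.
\end{enumerate}
As a by-product, the iterated exponentials are replaced, for NPS, by an $H^1$ bound independent of time.

Several ingredients are borrowed. The weighted $L^2$ functional is that of \cite{lee}. So is the treatment of boundary terms by the Robin condition, a trace inequality, and an embedding $W^{2,q}\subset L^\infty$ combined with interpolation. The cubic dissipation, which is discarded in \cite{lee}, was used in \cite{cil} to absorb quadratic interior terms. The flux estimate is a form of the classical device of testing a parabolic equation with the time derivative of the solution. Our contribution is the one-sided bound on the potential, its combination with the cubic dissipation, and the use of the fluxes in place of the bootstrap.

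Section \ref{prelim} collects definitions and standard inequalities, and Section \ref{mbc} contains the proof. No result of \cite{lee} is used. Local existence is stated there without proof; to keep this paper self-contained we prove it in the appendices.

\section{Preliminaries}\label{prelim}
Function spaces are over $\Omega$ unless another set is shown, and $L^p_tL^q_x$ stands for $L^p(0,T;L^q)$. We write $c=(c_1,c_2)$ and $f^\pm=\max\{\pm f,0\}$. Let $V$ be the space of divergence free fields in $(H^1_0)^3$, with $\|u\|_V=\|\na u\|_{L^2}$. Let $\mathbb{P}$ be the Leray projector and $A=-\mathbb{P}\D$ the Stokes operator. We recall that $\|u\|_{H^2}\le C\|Au\|_{L^2}$ on $H^2\cap V$ \cite{cf}. By the \textit{parameters} we mean $\Omega,D_i,z_i,\epsilon,\nu,K,\gamma_1,\tau,\xi$. In this section and in the appendices, $C$ depends only on the parameters.

We use the same notion of solution as \cite{lee}.
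\begin{defi}
A strong solution on $[0,T]$ is a triple $(c,\Phi,u)$ with
\[
0\le c_i\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2),\qquad u\in L^\infty(0,T;V)\cap L^2(0,T;H^2),
\]
for which (\ref{np})-(\ref{fluid}) hold as distributions and (\ref{mixed}),(\ref{robin}) hold as traces.
\end{defi}

We need two facts from linear elliptic theory (see \cite{adn} and \cite[Chapter 2]{grisvard}). First, let $F\in (H^1)^3$ and $g\in L^2$, and let $w\in H^1$ be a weak solution of $\div(\na w+F)=g$, with either $w$ constant on $\pa\Omega$ or $(\na w+F)\cdot n=0$ on $\pa\Omega$. Then $w\in H^2$ and
\be
\|w\|_{H^2}\le C\left(\|g\|_{L^2}+\|F\|_{H^1}+\|w\|_{H^1}\right).\label{ell}
\ee
Second, for $1<q<\infty$ and $f\in L^q$, the problem $-\epsilon\D\psi=f$, $(\pa_n\psi+\tau\psi)_{|\pa\Omega}=0$ has a unique solution $\psi=Gf\in W^{2,q}$, and
\be
\|Gf\|_{W^{2,q}}\le C_q\|f\|_{L^q},\qquad \|Gf\|_{H^3}\le C\|f\|_{H^1}.\label{G}
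\ee

Thus $\Phi=\Phi_0+G\rho$, where $\Phi_0$ is the smooth, time independent harmonic function with Robin datum $\xi$. By (\ref{G}) and Sobolev embedding, $\na G$ maps $L^2$ to $L^6$, and maps $H^1$ to $L^\infty\cap W^{1,3}$. H\"older's inequality and $\|f\|_{L^3}^2\le C\|f\|_{L^2}\|f\|_{H^1}$ then give the following bounds for the drift and advection terms:
\begin{align}
\|c_i\na\Phi\|_{L^2}^2&\le C\|c_i\|_{L^2}\|c_i\|_{H^1}(1+\|c\|_{L^2})^2,\label{d0}\\
\|c_i\na\Phi\|_{H^1}&\le C\|c\|_{H^1}(1+\|c\|_{H^1}),\label{d1}\\
\|\pa_t(c_i\na\Phi)\|_{L^2}&\le \|\pa_tc_i\|_{L^2}\|\na\Phi\|_{L^\infty}+\|c_i\|_{L^3}\|\na G\pa_t\rho\|_{L^6}\le C\|\pa_tc\|_{L^2}(1+\|c\|_{H^1}),\label{dt}\\
\|u\cdot\na f\|_{L^2}^2&\le\|u\|_{L^6}^2\|\na f\|_{L^3}^2\le C\|u\|_V^2\|f\|_{H^1}\|f\|_{H^2}.\label{adv}
\end{align}
We also use the standard trace inequality \cite[Theorem 1.5.1.10]{grisvard}, followed by interpolation of $L^2$ between $L^1$ and $L^6$:
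\be
\|f\|_{L^2(\pa\Omega)}^2\le C\|f\|_{L^2}\|f\|_{H^1}\le C\|f\|_{L^1}^{2/5}\|f\|_{H^1}^{8/5}.\label{trace}
\ee

We call initial data \textit{admissible} if $0\le c_i(0)\in H^1$, $c_1(0)_{|\pa\Omega}=\gamma_1$ and $u(0)\in V$.

\begin{thm}\label{local}
For admissible data, NPS and NPNS have a strong solution on an interval $[0,T_0]$, where $T_0>0$ depends only on the parameters and on an upper bound for $\|c(0)\|_{H^1}+\|u(0)\|_V$. Two strong solutions with the same data agree wherever both are defined.
\end{thm}

The proof is a routine contraction argument, given in Appendices \ref{le} and \ref{pc}.

\begin{rem}
By (\ref{d1}), (\ref{adv}) and the equations, a strong solution has $\pa_tc_i,\pa_tu\in L^2_tL^2_x$. Therefore $c_i\in C([0,T];H^1)$ and $u\in C([0,T];V)$, and $(c(t),u(t))$ is admissible for every $t\in[0,T]$. In particular the condition $c_1(0)_{|\pa\Omega}=\gamma_1$, which is implicit in \cite{lee}, is necessary for a strong solution to exist.
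\end{rem}

\section{Global Regularity for Mixed Boundary Conditions}\label{mbc}
In this section $C$ and $\kappa$ denote positive constants, large and small respectively, that may change from one occurrence to the next. They depend on the parameters and on $\|c(0)\|_{H^1}+\|u(0)\|_V$, but never on time.

\subsection{Uniform $L^2$ Estimate}
The main step is the following.

\begin{prop}\label{L2}
A strong solution of NPS or NPNS on $[0,T]$ satisfies
\be
\|c(t)\|_{L^2}\le C,\qquad \int_s^t\|c(r)\|_{H^1}^2\,dr\le C(1+t-s)\qquad\text{for }0\le s\le t\le T.\label{L2b}
\ee
\end{prop}

\begin{proof}
\textbf{Step 1. A one-sided bound for the potential.} The operator $G$ preserves sign. Indeed, if $0\le f\in L^2$ and $\psi=Gf$, then testing with $-\psi^-$ gives
\[
\epsilon\|\na\psi^-\|_{L^2}^2+\epsilon\tau\|\psi^-\|_{L^2(\pa\Omega)}^2=-\int_\Omega f\psi^-\,dx\le 0,
\]
so $\psi^-=0$. Taking $f=\rho^+$, we get $\Phi\ge\Phi_0-G\rho^-$.

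Since the concentrations are nonnegative, $\rho^-\le|z_2|c_2$. Integrating the equation for $c_2$ over $\Omega$ shows that $\|c_2\|_{L^1}$ is constant in time, so $\|\rho^-\|_{L^1}\le C$. By $W^{2,8/5}\subset L^\infty$, (\ref{G}) and interpolation,
\[
\|G\rho^-\|_{L^\infty}\le C\|\rho^-\|_{L^{8/5}}\le C\|\rho^-\|_{L^1}^{7/16}\|\rho^-\|_{L^3}^{9/16}\le C\|\rho\|_{L^3}^{9/16}.
\]
The Robin condition now yields
\be
\pa_n\Phi=\xi-\tau\Phi\le C\left(1+\|\rho\|_{L^3}^{9/16}\right)\quad\text{on }\pa\Omega.\label{oneside}
\ee

\textbf{Step 2. The energy balance.} We test the two equations (\ref{np}) with $2z_1(c_1-\gamma_1)/D_1$ and $2|z_2|c_2/D_2$. The advection terms integrate to zero, and (\ref{mixed}) and (\ref{pois}) give
\begin{align*}
\fr{z_1}{D_1}\fr{d}{dt}\|c_1-\gamma_1\|_{L^2}^2+2z_1\|\na c_1\|_{L^2}^2&=-z_1^2\int_\Omega\na(c_1^2-\gamma_1^2)\cdot\na\Phi\,dx=-\fr{z_1^2}{\epsilon}\int_\Omega(c_1^2-\gamma_1^2)\rho\,dx,\\
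\fr{|z_2|}{D_2}\fr{d}{dt}\|c_2\|_{L^2}^2+2|z_2|\|\na c_2\|_{L^2}^2&=z_2^2\int_\Omega\na (c_2^2)\cdot\na\Phi\,dx=\fr{z_2^2}{\epsilon}\int_\Omega c_2^2\rho\,dx+z_2^2\int_{\pa\Omega}c_2^2\,\pa_n\Phi\,dS.
\end{align*}
We add these identities and use $(z_1^2c_1^2-z_2^2c_2^2)\rho=(z_1c_1+|z_2|c_2)\rho^2\ge|\rho|^3$. With
\[
\mathcal{F}=\fr{z_1}{D_1}\|c_1-\gamma_1\|_{L^2}^2+\fr{|z_2|}{D_2}\|c_2\|_{L^2}^2,
\]
the result is
\be
\fr{d}{dt}\mathcal{F}+2\sum_{i=1}^2|z_i|\|\na c_i\|_{L^2}^2+\fr{1}{\epsilon}\|\rho\|_{L^3}^3\le\fr{z_1^2\gamma_1^2}{\epsilon}\int_\Omega\rho\,dx+z_2^2\int_{\pa\Omega}c_2^2\,\pa_n\Phi\,dS.\label{bal}
\ee

\textbf{Step 3. Absorption.} Set
\[
\mathcal{D}=1+\|c\|_{H^1}^2+\|\rho\|_{L^3}^3.
\]
The trace of $c_1$ and the mean of $c_2$ are fixed, so $\|c\|_{H^1}^2\le C(1+\|\na c\|_{L^2}^2)$ by Poincar\'e's inequalities. On the right side of (\ref{bal}) we have $\int_\Omega\rho\,dx\le C\mathcal{D}^{1/3}$. Moreover $\pa_n\Phi\le C\mathcal{D}^{3/16}$ by (\ref{oneside}), and $\int_{\pa\Omega}c_2^2\,dS\le C\mathcal{D}^{4/5}$ by (\ref{trace}) and the conservation of $\|c_2\|_{L^1}$. Since $\fr{3}{16}+\fr45=\fr{79}{80}$ and $\mathcal{D}\ge1$,
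\be
\fr{d}{dt}\mathcal{F}+2\kappa\mathcal{D}\le C\mathcal{D}^{79/80}\le\kappa\mathcal{D}+C.\label{key}
\ee
Because $\mathcal{F}\le C\mathcal{D}$, Gr\"onwall's inequality gives $\mathcal{F}\le C$. Integrating (\ref{key}) over $[s,t]$ then gives the second bound in (\ref{L2b}).
\end{proof}

\subsection{Higher Order Estimate}
We measure the gradients of the concentrations through the fluxes. Let
\[
X=1+\|c\|_{H^1}^2,\qquad Y=1+\sum_{i=1}^2\|J_i\|_{L^2}^2+\|u\|_V^2,\qquad Z=\|c\|_{H^2}^2+\|u\|_{H^2}^2.
\]
By (\ref{d0}) and (\ref{L2b}), $\|J_i-\na c_i\|_{L^2}^2\le CX^{1/2}$. Hence $\|J_i\|_{L^2}^2\le CX$ and, by Young's inequality,
\be
\kappa Y\le X+\|u\|_V^2\le CY.\label{equiv}
\ee

\begin{prop}\label{H1}
For a strong solution of NPS or NPNS on $[0,T]$, the function $Y$ is absolutely continuous and
\be
\fr{d}{dt}Y+\kappa Z\le C\left(X+\|u\|_V^4\right)Y.\label{Y}
\ee
For NPS, in addition, $\|u(t)\|_V\le C$ on $[0,T]$.
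\end{prop}

\begin{proof}
\textbf{Step 1. The fluxes.} We have $\pa_tJ_i=\na\pa_tc_i+z_i\pa_t(c_i\na\Phi)$. Since $\pa_tc_1=0$ and $J_2\cdot n=0$ on $\pa\Omega$, integration by parts gives, for both species,
\be
\fr12\fr{d}{dt}\|J_i\|_{L^2}^2=-\int_\Omega\pa_tc_i\,\div J_i\,dx+z_i\int_\Omega J_i\cdot\pa_t(c_i\na\Phi)\,dx.\label{flux}
\ee
To justify this for a strong solution, mollify the pair $(c_i,\,c_i\na\Phi)$ in time. The flux is linear in this pair, so (\ref{mixed}) is preserved and the mollified pair satisfies (\ref{flux}). All four factors on the right of (\ref{flux}) lie in $L^2_tL^2_x$ by (\ref{d1}) and (\ref{dt}), so we may pass to the limit.

Squaring the equation $D_i\div J_i-\pa_tc_i=u\cdot\na c_i$ expresses the product $\pa_tc_i\div J_i$ through squares, and (\ref{flux}) becomes
\[
\fr{d}{dt}\|J_i\|_{L^2}^2+\fr{1}{D_i}\|\pa_tc_i\|_{L^2}^2+D_i\|\div J_i\|_{L^2}^2=\fr{1}{D_i}\|u\cdot\na c_i\|_{L^2}^2+2z_i\int_\Omega J_i\cdot\pa_t(c_i\na\Phi)\,dx.
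\]
By (\ref{dt}), the last term is at most $CX\|\pa_tc\|_{L^2}$. After summing in $i$, it is absorbed by the terms $\|\pa_tc_i\|_{L^2}^2/D_i$ at the cost of $CX^2$. Also $\|c_i\|_{H^2}\le C(\|\div J_i\|_{L^2}+X)$ by (\ref{ell}) and (\ref{d1}). Therefore
\be
\fr{d}{dt}\sum_{i=1}^2\|J_i\|_{L^2}^2+\kappa\|c\|_{H^2}^2\le CX^2+C\|u\cdot\na c\|_{L^2}^2.\label{J}
\ee

\textbf{Step 2. The velocity.} We test (\ref{fluid}) with $Au$. Since $\|\rho\na\Phi\|_{L^2}^2\le CX$ by (\ref{d0}) and (\ref{L2b}), we obtain
\be
\fr{d}{dt}\|u\|_V^2+\kappa\|u\|_{H^2}^2\le CX+C\theta\|u\cdot\na u\|_{L^2}^2.\label{u}
\ee
By (\ref{adv}) and (\ref{equiv}), the advection terms in (\ref{J}) and (\ref{u}) add up to at most
\[
C\|u\|_V^2Y^{1/2}Z^{1/2}\le\fr{\kappa}{2}Z+C\|u\|_V^4Y.
\]
As $X\le X^2\le CXY$, the sum of (\ref{J}) and (\ref{u}) gives (\ref{Y}). If $\theta=0$, then (\ref{u}) also gives
\[
\|u(t)\|_V^2\le\|u(0)\|_V^2+C\int_0^te^{-\kappa(t-s)}X(s)\,ds\le C,
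\]
because by (\ref{L2b}) the integral of $X$ over any interval of length at most one is bounded by $C$.
\end{proof}

\subsection{Proof of Global Regularity}
We can now prove \cite[Theorem 4]{lee}, with better dependence on $T$.

\begin{thm}\label{main}
Let $z_1>0>z_2$, let the initial data be admissible, and let $T>0$. Then NPS with the boundary conditions (\ref{mixed}),(\ref{robin}) has a unique strong solution on $[0,T]$. The same is true of NPNS if
\be
U(T)=\int_0^T\|u(s)\|_V^4\,ds<\infty,\label{U}
\ee
where the integral is understood to run over the part of $[0,T]$ on which the maximal strong solution is defined. The solutions satisfy
\be
\sup_{t\in[0,T]}\left(\|c\|_{H^1}^2+\|u\|_V^2\right)+\fr{1}{1+T}\int_0^T\left(\|c\|_{H^2}^2+\|u\|_{H^2}^2\right)dt\le
\begin{cases}
M&\text{for NPS},\\
Me^{MU(T)}&\text{for NPNS},
\end{cases}\label{final}
\ee
where $M$ depends on the parameters and on $\|c(0)\|_{H^1}+\|u(0)\|_V$, but not on $T$.
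\end{thm}

\begin{proof}
We first prove (\ref{final}) for any strong solution on $[0,T]$, by the usual uniform Gr\"onwall argument (cf.\ \cite[Chapter III]{temam}). Put $N=1+\theta U(T)$, and let $[s,t]\subset[0,T]$ have length at most one. By Propositions \ref{L2} and \ref{H1}, for both systems,
\[
\int_s^t\left(X+\|u\|_V^4\right)dr\le CN,\qquad\text{and so}\qquad\int_s^tY\,dr\le CN
\]
by (\ref{equiv}). Gr\"onwall's inequality applied to (\ref{Y}) gives
\be
Y(t)+\kappa\int_s^tZ\,dr\le e^{CN}Y(s).\label{gron}
\ee
If $t\le1$ we take $s=0$, and if $t>1$ we average over $s\in[t-1,t]$. In both cases $Y(t)\le Ce^{CN}$. Inserting this in the right side of (\ref{gron}) and covering $[0,T]$ by at most $1+T$ such intervals, we get $\int_0^TZ\,dt\le C(1+T)e^{CN}$. In view of (\ref{equiv}), this proves (\ref{final}).

Now let $[0,T^*)$ be the maximal interval of existence of the solution given by Theorem \ref{local}, and suppose that $T^*\le T$. By (\ref{final}) on compact subintervals, together with (\ref{U}) in the case of NPNS, $\|c(t)\|_{H^1}+\|u(t)\|_V$ is bounded on $[0,T^*)$. Theorem \ref{local}, applied at a time close enough to $T^*$, then continues the solution beyond $T^*$. This is a contradiction, so $T^*>T$. Uniqueness is part of Theorem \ref{local}.
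\end{proof}

\begin{rem}
The same proof gives global existence and (\ref{final}) in the two purely blocking settings of \cite[Theorems 2 and 3]{lee}. If both species are blocked, we replace $\gamma_1$ by $0$ in the proof of Proposition \ref{L2}, and the right side of (\ref{bal}) gains the term $-z_1^2\int_{\pa\Omega}c_1^2\,\pa_n\Phi\,dS$. Now $\|c_1\|_{L^1}$ is conserved and $\rho^+\le z_1c_1$, so $-\pa_n\Phi$ also obeys the bound (\ref{oneside}), and the new term is absorbed like the old one.

For several blocked species with equal $D_i$ and equal $|z_i|$, the total cation and anion concentrations solve the two species problem, so each $\|c_i\|_{L^2}$ is bounded. Testing (\ref{np}) with $c_i$ and using (\ref{d0}) gives $\fr{d}{dt}\|c_i\|_{L^2}^2+D_i\|\na c_i\|_{L^2}^2\le C\|c_i\|_{H^1}$, and (\ref{L2b}) follows. No other part of the paper depends on the number of species.
\end{rem}

\appendix
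\section{Local Existence}\label{le}
For $0<T\le1$ let $E_T=H^1(0,T;L^2)\cap L^2(0,T;H^2)$. This space is contained in $C([0,T];H^1)$, and we give it the norm
\[
\|w\|_{E_T}=\|\pa_tw\|_{L^2_tL^2_x}+\|w\|_{L^2_tH^2_x}+\|w\|_{L^\infty_tH^1_x}.
\]

\begin{lemma}\label{lin}
Let $D\in\{D_1,D_2\}$, $f\in L^2_tL^2_x$, and let $F\in H^1(0,T;L^2)\cap L^2(0,T;H^1)$ be a vector field. Consider
\be
\pa_tw=D\div(\na w+F)+f,\qquad w(0)=w_0,\label{linear}
\ee
either with $w_0\in H^1_0$ and $w=0$ on $\pa\Omega$, or with $w_0\in H^1$ and $(\na w+F)\cdot n=0$ on $\pa\Omega$. There is a unique solution $w\in E_T$, and with $C$ independent of $T\le1$,
\be
\|w\|_{E_T}\le C\left(\|w_0\|_{H^1}+\|F(0)\|_{L^2}+\|\pa_tF\|_{L^1_tL^2_x}+\|F\|_{L^2_tH^1_x}+\|f\|_{L^2_tL^2_x}\right).\label{linest}
\ee
\end{lemma}

\begin{proof}
Let $w_k$ be the Galerkin approximation in the span of the first $k$ Dirichlet, respectively Neumann, eigenfunctions of the Laplacian. That is, $w_k(0)$ is the projection of $w_0$, so that $\|w_k(0)\|_{H^1}\le\|w_0\|_{H^1}$, and
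\[
\int_\Omega\pa_tw_k\,\phi\,dx+D\int_\Omega(\na w_k+F)\cdot\na\phi\,dx=\int_\Omega f\phi\,dx
\]
for all $\phi$ in this span. The choice $\phi=\pa_tw_k$ gives
\[
\|\pa_tw_k\|_{L^2}^2+D\fr{d}{dt}\|\na w_k+F\|_{L^2}^2\le\|f\|_{L^2}^2+2D\|\na w_k+F\|_{L^2}\|\pa_tF\|_{L^2}.
\]
We integrate in time and use $\|g\|_{L^\infty_tL^2_x}\le\|g(0)\|_{L^2}+\|\pa_tg\|_{L^1_tL^2_x}$ for $g=F$ and $g=w_k$. This bounds $\|\pa_tw_k\|_{L^2_tL^2_x}+\|w_k\|_{L^\infty_tH^1_x}$ by the right side of (\ref{linest}). A weak limit $w$ obeys the same bound and solves the problem weakly. Applying (\ref{ell}) at almost every time completes (\ref{linest}). The difference of two solutions vanishes, as one sees by testing its equation with itself.
\end{proof}

A constant Dirichlet value is handled by subtracting it from $w$. We also recall the corresponding fact for the Stokes operator, which follows by expansion in its eigenfunctions (see \cite{cf}). For $v_0\in V$ and $h\in L^2_tL^2_x$, the problem
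\be
\pa_tv+\nu Av=\mathbb{P}h,\qquad v(0)=v_0\label{st}
\ee
has a unique $V$-valued solution in $E_T$, and $\|v\|_{E_T}\le C(\|v_0\|_V+\|h\|_{L^2_tL^2_x})$.

\begin{proof}[Proof of Theorem \ref{local}]
For $R\ge1$ let $\mathcal{B}$ be the closed set of pairs $(c,u)$ with components in $E_T$ such that $u$ is $V$-valued, $(c,u)$ takes the given initial values, and $\|(c,u)\|_{E_T}\le R$. For $(c,u)\in\mathcal{B}$ we set $\Phi=\Phi_0+G\rho$ and
\[
F_i=z_ic_i\na\Phi,\qquad f_i=-u\cdot\na c_i,\qquad h=-\theta\,u\cdot\na u-K(F_1+F_2).
\]
Let $\Lambda(c,u)=(w_1,w_2,v)$ take the given initial values, where $v$ solves (\ref{st}) and $w_i$ solves (\ref{linear}) with data $D_i,F_i,f_i$, with $w_1=\gamma_1$ and $(\na w_2+F_2)\cdot n=0$ on $\pa\Omega$. By (\ref{d1})-(\ref{adv}) and H\"older's inequality in time,
\[
\|\pa_tF_i\|_{L^1_tL^2_x}+\|F_i\|_{L^2_tH^1_x}+\|f_i\|_{L^2_tL^2_x}+\|h\|_{L^2_tL^2_x}\le CT^{1/4}R^2.
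\]
The field $F_i(0)$ is fixed by the initial data and bounded by (\ref{d0}). Hence
\[
\|\Lambda(c,u)\|_{E_T}\le R_0+CT^{1/4}R^2,
\]
where $R_0\ge1$ depends only on the parameters and on a bound for $\|c(0)\|_{H^1}+\|u(0)\|_V$. Each of $F_i,f_i,h$ is a sum of terms that are linear or bilinear in $(c,u)$, and $F_i(0)$ cancels in differences. So the same H\"older and Sobolev inequalities give
\be
\|\Lambda(c,u)-\Lambda(c',u')\|_{E_T}\le CT^{1/4}R\,\|(c,u)-(c',u')\|_{E_T}\quad\text{on }\mathcal{B}.\label{contr}
\ee
Take $R=2R_0$. Then $\mathcal{B}$ is not empty, since it contains the solution of the linear problems with $F_i,f_i,h$ equal to zero. For $T=T_0$ small in terms of $R_0$, the map $\Lambda$ is a contraction of $\mathcal{B}$ into itself. Its fixed point solves (\ref{np})-(\ref{robin}), and $c_i\ge0$ by Proposition \ref{pos} below.

Two strong solutions with the same data are both fixed points of $\Lambda$ in $\mathcal{B}$ if $R$ is large enough. By (\ref{contr}) they agree on an initial interval whose length depends only on $R$ and the parameters. Repeating this finitely many times proves uniqueness.
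\end{proof}

\section{Nonnegativity of Concentrations}\label{pc}
The following argument is standard; compare \cite{ci,cil}.

\begin{prop}\label{pos}
If $(c,u)$ has components in $E_T$, solves (\ref{np})-(\ref{robin}), and $c_i(0)\ge0$, then $c_i\ge0$ on $[0,T]$.
\end{prop}

\begin{proof}
We test (\ref{np}) with $-c_i^-$. There is no boundary term, because $c_1^-=0$ and $J_2\cdot n=0$ on $\pa\Omega$. Thus
\[
\fr12\fr{d}{dt}\|c_i^-\|_{L^2}^2=-D_i\|\na c_i^-\|_{L^2}^2-D_iz_i\int_\Omega c_i^-\na\Phi\cdot\na c_i^-\,dx\le C\|\na\Phi\|_{L^\infty}^2\|c_i^-\|_{L^2}^2.
\]
Here $\|\na\Phi\|_{L^\infty}\le C(1+\|c\|_{H^1})$ is bounded on $[0,T]$ and $c_i^-(0)=0$, so $c_i^-=0$ by Gr\"onwall's inequality.
\end{proof}

\end{document}
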